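\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\del}{Delete}
\DeclareMathOperator{\dels}{DeleteSave}
\DeclareMathOperator{\nwd}{wd}
\DeclareMathOperator{\AT}{AT}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{weak degeneracy and coloring near the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak degeneracy, defined by Bernshteyn and Lee, describes greedy coloring in which each vertex may spare a color for one neighbor. We show that a graph with maximum degree $d$ and clique number at most $d^{1/5}$ has weak degeneracy at most $d-(1-o(1))\sqrt d$, and that $K_{d,d}$ attains this bound. This proves a conjecture of Bernshteyn and Lee with the optimal constant. We then show that, for large $d$ and $k\ge d+1-d^{1/1000}$, a graph with maximum degree $d$ has Alon--Tarsi number and DP-paint number at most $k$ whenever all its closed neighborhoods are $k$-colorable. In particular, the Borodin--Kostochka conjecture holds for both parameters when the maximum degree is large.
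\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Graphs are assumed to be finite, without loops or parallel edges. We write $N(v)$ for the set of neighbors of a vertex $v$ in a graph $G$, and put $N[v]=N(v)\cup\{v\}$ and $\deg_G(v)=|N(v)|$. For $U\subseteq V(G)$, the subgraphs induced by $U$ and by its complement are $G[U]$ and $G-U$. The clique number of $G$ is $\omega(G)$. The join $X\vee K_n$ consists of a graph $X$, a disjoint clique on $n$ vertices, and all edges between them. Logarithms are natural.

The chromatic number $\chi(G)$ has several strengthenings, among them the list chromatic number $\chi_l(G)$, the paint number $\chi_P(G)$ and the DP-chromatic number $\chi_{DP}(G)$. We work with two parameters at the top of this hierarchy. The \textbf{Alon--Tarsi number} $\AT(G)$ \cite{at92} is the least $k$ such that the polynomial $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, defined up to sign, has a monomial with nonzero coefficient and all exponents less than $k$.

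The second parameter comes from a game of Kim, Kostochka, Li and Zhu \cite{kklz}. Each vertex starts with some tokens. In a round, Lister gives the uncolored vertices lists of new colors, not all empty, and each vertex pays one token per color. Lister also gives a matching between the lists of each adjacent pair. Painter then colors some vertices from their lists, so that no two chosen colors are matched. Painter loses if an uncolored vertex is left without tokens, and wins if all vertices get colored. The \textbf{DP-paint number} $\chi_{DPP}(G)$ is the least $k$ such that Painter can win with $k$ tokens on each vertex.

Greedy coloring bounds all these parameters by $d+1$, where $d$ is the maximum degree. To improve on it, Bernshteyn and Lee \cite{bl23} used the fact that a vertex with more available colors than a neighbor can be colored at no cost to that neighbor. This leads to the following operations.

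\begin{definition}[Delete and DeleteSave]
Let $f:V(G)\rightarrow\mathbb N$ and $u\in V(G)$. The operation $\del(G,f,u)$ removes $u$ and lowers $f$ by one on $N(u)$. For $w\in N(u)$, the operation $\dels(G,f,u,w)$ removes $u$ and lowers $f$ by one on $N(u)\setminus\{w\}$; we say that $u$ \textbf{saves} $w$. An operation is \textbf{legal} if no value becomes negative and, in the case of $\dels$, also $f(u)>f(w)$.
\end{definition}

The \textbf{weak degeneracy} $\nwd(G)$ is the least $k$ such that legal operations can remove all vertices of $G$, starting from the constant function $k$.

\begin{prop}\cite{at92,bl23,kklz,zzz}\label{prop1}
Every graph $G$ satisfies
\begin{gather*}
\chi(G)\le\chi_l(G)\le\chi_P(G),\,\chi_{DP}(G)\le\chi_{DPP}(G)\le\nwd(G)+1,\\
\chi_l(G)\le\AT(G)\le\nwd(G)+1.
\end{gather*}
\end{prop}

Bernshteyn and Lee made two conjectures on how much these operations can gain. The first was that $\nwd(G)\ge d-O(\sqrt d)$ for all $d$-regular graphs. Yang \cite{yang} disproved it by showing that the minimum is $\lfloor d/2\rfloor+1$. The second concerns the gain that can be guaranteed.

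\begin{conjecture}\cite{bl23}\label{conj1}
For each $r$ there is $c>0$ such that every $K_r$-free graph $G$ of sufficiently large maximum degree $d$ has $\nwd(G)\le d-c\sqrt d$.
\end{conjecture}

They proved this for graphs of bounded chromatic number and for graphs of girth at least $5$, and left it open even for triangle-free graphs. We prove the conjecture with a constant that does not depend on $r$.

\begin{theorem}\label{thm1}
For each $\varepsilon>0$ and all sufficiently large $d$, every graph $G$ with maximum degree at most $d$ and $\omega(G)\le d^{1/5}$ satisfies $\nwd(G)\le d-(1-\varepsilon)\sqrt d$.
\end{theorem}

The constant $1$ is optimal, by the following improvement of the bound $\nwd(K_{d,d})>d-\sqrt{2d}-1$ from \cite{bl23}.

\begin{theorem}\label{thm2}
For every $d\ge1$, we have $\nwd(K_{d,d})\ge d-\sqrt d-1$.
\end{theorem}

Thus, for every $r\ge3$, the largest weak degeneracy of a $K_r$-free $d$-regular graph is $d-(1+o(1))\sqrt d$. Theorem \ref{thm1} also bounds the Alon--Tarsi number. There, Bradshaw and Zeng \cite{bz} proved $\AT(G)\le d-d/(4\chi(G)+1)+2$, which for triangle-free graphs guarantees a gain of order $\log d$.

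When $G$ has very large cliques, one asks for the exact number of colors. Borodin and Kostochka \cite{bk77} conjectured that $\chi(G)\le d-1$ if $d\ge9$ and $\omega(G)\le d-1$. For large $d$ this was proved by Reed \cite{reed99}, extended to $\chi_l$ by Choi, Kierstead and Rabern \cite{ckr}, and recently extended to $\chi_{DP}$ by Dvo\v r\'ak, Kang and Mik\v san\'ik \cite{dkm}. Cranston and Rabern proposed an algebraic version.

\begin{conjecture}\cite{cr}\label{conj2}
Every graph $G$ with maximum degree $d\ge9$ and $\omega(G)\le d-1$ has $\AT(G)\le d-1$.
\end{conjecture}

For ordinary coloring much more is known. Molloy and Reed \cite{mr14} showed that for large $d$ and $k\ge d-\sqrt d+O(1)$, a graph of maximum degree $d$ is $k$-colorable if its closed neighborhoods are. Our last theorem says that, in a range of polynomial length, this local condition on ordinary colorings controls all the coloring parameters above.

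\begin{theorem}\label{thm3}
Let $d$ be sufficiently large and let $k\ge d+1-d^{1/1000}$ be an integer. If $G$ has maximum degree at most $d$ and $\chi(G[N[v]])\le k$ for every vertex $v$, then $\AT(G)\le k$ and $\chi_{DPP}(G)\le k$.
\end{theorem}

\begin{corollary}\label{cor1}
Let $d$ be sufficiently large and let $G$ have maximum degree at most $d$.
\begin{enumerate}
\item[(a)] If $\chi(G)\ge d+1-d^{1/1000}$, then
\[
\chi(G)=\chi_l(G)=\chi_P(G)=\chi_{DP}(G)=\chi_{DPP}(G)=\AT(G).
\]
\item[(b)] If $\omega(G)\le d-1$, then $\AT(G)$ and $\chi_{DPP}(G)$ are at most $d-1$.
\item[(c)] If $\omega(G)\ge d+1-2d^{1/1000}$, then $\AT(G)$ and $\chi_{DPP}(G)$ are at most $\lceil (d+1+\omega(G))/2\rceil$.
\end{enumerate}
\end{corollary}

Part (b) proves Conjecture \ref{conj2} for large $d$, and part (c) gives the bound conjectured for $\chi$ by Reed \cite{reed98}. We have not optimized the exponent $1/1000$. It cannot exceed $1/2$ in Theorem \ref{thm3}, even for graphs on $d+1$ vertices; see \cite{bkz} for DP-coloring and \cite{sikora} for the Alon--Tarsi number.

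\section{lower bound for complete bipartite graphs}\label{sec2}
We begin with Theorem \ref{thm2}, which compares the number of saves needed with the number available.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $A$ and $B$ be the sides of $K_{d,d}$. Consider a legal removal of all vertices starting from the constant function $d-s$, where $1\le s\le d$. Let $y(v)$ be the number of times $v$ is saved, and let $\ell(v)$ be the number of neighbors removed after $v$. The value of $v$ at its removal is $\ell(v)+y(v)-s$, so $y(v)\ge s-\min\{s,\ell(v)\}$.

Let $T$ consist of the last $s$ vertices of $A$ and the last $s$ vertices of $B$. For $v\in T$, exactly $\min\{s,\ell(v)\}$ neighbors of $v$ in $T$ come after $v$. As $T$ spans $s^2$ edges,
\[
\sum_{v\in T}y(v)\ge 2s^2-s^2=s^2.
\]
Hence, if $z$ vertices outside $T$ are ever saved, there are at least $s^2+z$ saves.

At most $2s+z$ saves are made by vertices $u$ with $y(u)>0$. Suppose that $u\in A$ has $y(u)=0$ and saves $w$ at a moment when $a$ vertices of $A$ and $b$ vertices of $B$ have been removed. Then $d-s-b=f(u)>f(w)\ge d-s-a$, so $a>b$. The removal of $u$ therefore increases $\max\{a,b\}$, which was already positive. The same holds for $u\in B$, so there are at most $d-1$ saves of this kind. We obtain $s^2+z\le 2s+z+d-1$, that is, $s\le\sqrt d+1$.
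\end{proof}

\section{graphs with small clique number}\label{sec3}
From now on $d$ is sufficiently large, and $o(1)$ refers to $d\to\infty$, uniformly in the graph. Suppose $G$ has maximum degree at most $d$ and we start from the constant function $d-s$. The current value of a vertex $v$ is
\begin{equation}\label{eq:value}
f(v)=d-s-\#\{\mbox{removed neighbors of }v\}+\#\{\mbox{saves received by }v\}.
\end{equation}
Values never increase. So $f(v)$ stays nonnegative if the number of saves received by $v$ plus the number of neighbors removed after $v$ is at least $s$.

As in \cite{bl23}, we remove a sparse set $S$ last and let the other vertices save its members. The difficulty is to make these saves legal. We first record a standard tool. When the vertices receive independent random labels, a \textbf{count} is a sum of indicator variables, each determined by the label of a different vertex.

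\begin{lemma}\label{lm1}
Consider finitely many counts, such that each count involves at most $d^3$ vertices and each vertex is involved in at most $d^3$ counts. Then there is an outcome in which every count differs from its mean $\nu$ by at most $\sqrt\nu\log d+\log^2d$.
\end{lemma}
\begin{proof}
By the Chernoff bound, a deviation of at least $a=\sqrt\nu\log d+\log^2d$ has probability at most $2\exp(-a^2/(2\nu+a))\le2\exp(-\frac12\log^2d)$. Each count shares vertices with at most $d^6$ others, so the Lov\'asz Local Lemma applies (see \cite{as}).
\end{proof}

Put $t=d^{0.79}$. A set $F\subseteq V(G)$ \textbf{separates} $u$ and $v$ if $|N(u)\cap F|$ and $|N(v)\cap F|$ differ by at least $t$. Given a linear order on $V(G)$, let $b_u(v)$ be the number of neighbors of $v$ that precede $u$.

The next lemma is the main step for both Theorem \ref{thm1} and Theorem \ref{thm3}. Its proof repeatedly speeds up or delays the removal of each separating set by a random amount. The use of Gaussian variables is related to the rounding of neighborhood vectors in lower bounds for Max-Cut \cite{cklmst}.

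\begin{lemma}\label{lm2}
Let all degrees of $G$ lie in $[d-\sqrt d,d]$, and let $1\le\mu\le2\sqrt d$. Let $\mathcal F$ be a family of vertex sets of size at most $d+1$, with each vertex in at most $\mu$ of them. For each $v$ in a set $S\subseteq V(G)$, let $\Sigma(v)$ be a set of at least $d^{0.01}$ neighbors of $v$, each separated from $v$ by some member of $\mathcal F$. Then $V(G)$ has a linear order in which, for every $v\in S$, at least $(1/2-o(1))|\Sigma(v)|$ vertices $u\in\Sigma(v)$ satisfy
\begin{equation}\label{eq:gap}
b_u(v)-b_u(u)\ge d^{0.78}/\sqrt\mu .
\end{equation}
\end{lemma}
\begin{proof}
Let $L=\lceil\log^4d\rceil$ and $\lambda=1/(\sqrt\mu\log d)$. Take independent standard Gaussian variables $g_{j,F}$ for $1\le j\le L$ and $F\in\mathcal F$, and put $x_j(z)=\lambda\sum_{F\ni z}g_{j,F}$ for each vertex $z$. The variance of $x_j(z)$ is at most $1/\log^2d$, so $|x_j(z)|>1$ has probability at most $2\exp(-\frac12\log^2d)$. For $v\in S$ and $u\in\Sigma(v)$, let
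\[
y_j(u,v)=\sum_{z\in N(v)}x_j(z)-\sum_{z\in N(u)}x_j(z)
=\lambda\sum_{F\in\mathcal F}g_{j,F}\bigl(|N(v)\cap F|-|N(u)\cap F|\bigr).
\]
This is a centered Gaussian variable with standard deviation at least $\lambda t$. Call $j$ \textbf{favorable} for $(u,v)$ if $y_j(u,v)\ge\lambda t/\log d$. This has probability at least $1/2-1/\log d$, independently for different $j$. By Hoeffding's inequality, the probability that $(u,v)$ has fewer than $(1/2-2/\log d)L$ favorable indices is at most $\exp(-2\log^2d)$.

Each of these bad events involves at most $2d\mu$ sets $F$, and each $F$ is involved in $O(d^3)$ events. By the Local Lemma, we can fix the Gaussian variables so that no bad event occurs.

Next, give each vertex $z$ an independent random time $(j,i)$, where $1\le j\le L$ and $0\le i\le d+1$. With $\theta=1/(L\log d)$, the probability of $(j,i)$ is
\[
\begin{cases}
\theta(1+x_j(z)), & \mbox{if } i=0;\\
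(1/L-2\theta)/d, & \mbox{if } 1\le i\le d;\\
\theta(1-x_j(z)), & \mbox{if } i=d+1.
\end{cases}
\]
Order the vertices lexicographically by their times, breaking ties arbitrarily. For $0\le i\le d$, the time of $z$ is at most $(j,i)$ with probability $c_{j,i}+\theta x_j(z)$, where $c_{j,i}\in[0,1]$ does not depend on $z$. Also $0\le c_{j,i}-c_{j,i-1}\le1/d$ for $1\le i\le d$.

Apply Lemma \ref{lm1} to two kinds of counts. The first is, for each vertex and each $(j,i)$, the number of its neighbors with time at most $(j,i)$. The second is, for each $v\in S$, the number of $u\in\Sigma(v)$ whose time $(j,i)$ has $1\le i\le d$ and $j$ favorable for $(u,v)$. The second count is then at least $(1/2-o(1))|\Sigma(v)|$. For any $u$ that it counts, compare the neighbors of $v$ with time at most $(j,i-1)$ and the neighbors of $u$ with time at most $(j,i)$. This gives
\[
b_u(v)-b_u(u)\ge\theta y_j(u,v)-\sqrt d-1-4\sqrt d\log d
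\ge\frac{d^{0.79}}{\sqrt\mu\,L\log^3d}-5\sqrt d\log d .
\]
Since $\mu\le2\sqrt d$, inequality \eqref{eq:gap} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Weak degeneracy does not increase when we pass to an induced subgraph. Indeed, we can follow the same removal order while keeping all values at least as large as in the original process. If a save of $w$ is no longer legal, then $w$ has a strictly larger value than in the original process, and $\del$ can be used instead.

Now take two copies of $G$, join the two copies of each vertex of degree less than $d$, and repeat. The added edges lie in no triangle. So we may assume that $G$ is $d$-regular.

Let $\Sigma(v)$ be the set of $u\in N(v)$ with $|N(v)\setminus N(u)|\ge t$. These vertices are separated from $v$ by $N(v)$. Choosing vertices greedily, we find a clique of size at least $|N(v)\setminus\Sigma(v)|/t$ in $N(v)\setminus\Sigma(v)$. Hence $|\Sigma(v)|\ge d-t\,\omega(G)\ge d-d^{0.99}$.

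We may assume $\varepsilon<1$. Fix an integer $h$ with $h/(h+2)>1-\varepsilon$. Choose disjoint sets $S_1,\dots,S_h$ by putting each vertex in $S_i$ with probability $1/(h\sqrt d)$. By Lemma \ref{lm1}, we can arrange that every vertex has $(1+o(1))\sqrt d/h$ neighbors in each $S_i$. Let $S=S_1\cup\dots\cup S_h$, and apply Lemma \ref{lm2} with $\mathcal F=\{N(v):v\in S\}$ and $\mu=2\sqrt d$. For each $v\in S$, the set
\[
\Sigma'(v)=\{u\in\Sigma(v)\setminus S:\ b_u(v)-b_u(u)\ge d^{0.52}\}
\]
has at least $(1/2-o(1))d$ elements.

Let each $u\notin S$ choose at most one neighbor in $S$, where each neighbor in $S_i$ is chosen with probability $2i/((h+2)\sqrt d)$. This is possible because these probabilities add up to $(1+o(1))(h+1)/(h+2)<1$. By Lemma \ref{lm1}, we can arrange that each $v\in S_i$ is chosen by at least $(1-o(1))i\sqrt d/(h+2)$ and at most $3\sqrt d$ vertices of $\Sigma'(v)$.

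Let $s=\lceil(1-\varepsilon)\sqrt d\rceil$ and start from the constant function $d-s$. Remove $V(G)\setminus S$ in the order given by Lemma \ref{lm2}, and then remove $S_1,\dots,S_h$ in turn. A vertex $u$ saves $v$ if it chose $v$ and $u\in\Sigma'(v)$. All other vertices are removed by $\del$. When $u$ saves $v$, equation \eqref{eq:value} gives
\[
f(u)-f(v)\ge b_u(v)-|N(v)\cap S|-3\sqrt d-b_u(u)\ge d^{0.52}-5\sqrt d>0.
\]
A vertex outside $S$ has at least $(1-o(1))\sqrt d\ge s$ later neighbors. For $v\in S_i$, the number of later neighbors plus the number of saves is at least
\[
(1-o(1))\Bigl(\frac{h-i}{h}+\frac{i}{h+2}\Bigr)\sqrt d\ge(1-o(1))\frac{h}{h+2}\sqrt d\ge s.
\]
So all operations are legal.
\end{proof}

\section{joins with a large clique}\label{sec4}
For Theorem \ref{thm3} we add a third operation, which removes a small subgraph in one step. Let $f:V(G)\rightarrow\mathbb N$. Call $(G,f)$ an \textbf{AT pair} if $P_G$ has a monomial with nonzero coefficient in which each $x_v$ has exponent at most $f(v)$. Call it \textbf{paintable} if Painter wins with $f(v)+1$ tokens on each $v$. Call it \textbf{good} if both hold. Both properties are preserved when $f$ increases, as Painter may ignore surplus colors.

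The following lemma is the step-by-step form of the bounds by weak degeneracy in Proposition \ref{prop1}; compare \cite{bl23,zzz}.

\begin{lemma}\label{lm3}
The following statements hold for AT pairs and for paintable pairs, and hence for good pairs.
\begin{enumerate}
\item[(a)] Let $U\subseteq V(G)$ and $f'(v)=f(v)-|N(v)\cap U|$ for $v\notin U$. If $(G[U],f|_U)$ and $(G-U,f')$ have the property, then so does $(G,f)$.
\item[(b)] If the result of a legal operation $\dels(G,f,u,w)$ has the property, then so does $(G,f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The terms of $P_G$ of least total degree in the variables of $U$ add up to $\pm P_{G[U]}P_{G-U}\prod_{v\notin U}x_v^{|N(v)\cap U|}$. This settles the case of AT pairs. In the game, Painter answers each round first on $U$, then discards from the other lists the colors matched to those just used, and then answers on $G-U$. During the whole game, a vertex $v\notin U$ has at most $|N(v)\cap U|$ colors discarded.

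(b) Let $a=f(w)+1\le f(u)$. Modulo the ideal generated by all $x_v^{f(v)+1}$, we have
\[
P_G\cdot\frac{x_u^a-x_w^a}{x_u-x_w}\equiv\pm x_u^a\,P_{G-u}\prod_{v\in N(u)\setminus\{w\}}(x_u-x_v).
\]
The terms on the right in which $x_u$ has exponent $a$ add up to $\pm x_u^aP_{G-u}\prod_{v\in N(u)\setminus\{w\}}x_v$. By assumption this is not in the ideal, so neither is $P_G$.

In the game, Painter plays as in (a) with $U=\{u\}$. She colors $u$ in the first round in which its list is longer than that of $w$, where a colored vertex has an empty list. Such a round comes in time, since $u$ has more tokens than $w$. She uses a color not matched into the list of $w$, so nothing is discarded at $w$.
\end{proof}

The subgraphs we remove are joins with a large clique. Ohba \cite{ohba} showed that such joins satisfy $\chi_l=\chi$. The analogue for $\chi_{DP}$ is due to Bernshteyn, Kostochka and Zhu, and we use it in the following form.

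\begin{prop}\cite[Theorem 2.1]{bkz}\label{prop2}
Let $X$ be a $p$-colorable graph. Give the vertices of $X\vee K_n$ lists $L(v)$, with a matching for each edge. Suppose that $|L(v)|\ge n+p$ for all $v\in V(K_n)$ and
\[
n\ge\frac32\sum_{v\in V(X)}\max\{\deg_X(v)+n+1-|L(v)|,\,0\}.
\]
Then one can choose a color from every list so that no two chosen colors are matched.
\end{prop}

Sikora \cite{sikora} recently proved the analogue of Ohba's theorem for $\AT$, and the on-line setting is considered in \cite{kklz}. We need unequal values and a polynomial bound for both parameters, so we give a proof. Its algebraic half starts, as in \cite{sikora}, by extracting a coefficient in the variables of the clique.

\begin{lemma}\label{lm4}
Let $s\ge1$ be an integer and $m=20000s^5$. Let $X$ be a graph with at most $4s$ vertices, $\sigma=|V(X)|-\chi(X)$ and $H=X\vee K_m$. If $f(v)\ge\deg_H(v)-s$ on $X$ and $f(v)\ge\deg_H(v)-\sigma$ on $K_m$, then $(H,f)$ is good.
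\end{lemma}
\begin{proof}
If $X$ is empty, then $\del$ operations suffice. So let $q=\chi(X)\ge1$.

\smallskip
\emph{The polynomial.} Deleting a vertex of the clique preserves the inequalities on $f$. By Lemma \ref{lm3}(a), it is therefore enough to treat $H=X\vee K_n$ for one $n\le m$ of our choice. The polynomial $P_H$ changes at most by a sign when every exponent $e_v$ is replaced by $\deg_H(v)-e_v$. So we look for a monomial with exponents at least $s$ on $X$ and at least $\sigma$ on $K_n$.

Write $x$ for the variables of $X$ and $y_1,\dots,y_n$ for those of $K_n$. With $\mathcal V$ denoting the Vandermonde determinant, $P_H=\pm P_X(x)\mathcal V(x,y)/\mathcal V(x)$. The coefficient of $y_1^{\sigma}y_2^{\sigma+1}\cdots y_n^{\sigma+n-1}$ in $\mathcal V(x,y)$ is $\pm\det(x_v^e)$, where $e$ runs over $0,\dots,\sigma-1$ and $\sigma+n,\dots,\sigma+n+q-1$. By Laplace expansion along the last $q$ columns, the corresponding coefficient in $P_H$ is, up to sign,
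\[
Q=\sum_{I\subseteq V(X),\,|I|=q}x_I^{\sigma+n}R_I,\qquad
x_I=\prod_{i\in I}x_i,\qquad
R_I=\frac{\pm P_X}{\prod_{i\in I,\,j\notin I}(x_i-x_j)}.
\]
Here $R_I$ does not depend on $n$. The operator $\mathcal D=\prod_{v\in V(X)}x_v^s\partial_v^s$ kills every monomial with an exponent less than $s$, so it suffices to show $\mathcal DQ\ne0$. By the product rule,
\[
\mathcal V(x)^{4s^2+1}\,\mathcal D(x_I^aR_I)=x_I^a\,p_I(a,x),
\]
where $p_I$ is a polynomial of degree at most $sq$ in $a$ and of total degree at most $(4s^2+2)\binom{4s}2\le48s^4$ in $x$. Its coefficient of $a^{sq}$ is nonzero if $\bigl(\prod_{j\notin I}\partial_j^s\bigr)R_I\ne0$.

Fix a proper $q$-coloring of $X$, and let $I$ contain one vertex of each color. For $j\notin I$, let $i(j)\in I$ have the color of $j$. Then $R_I=T/\prod_{j\notin I}(x_{i(j)}-x_j)$, where the rational function $T$ is defined and nonzero at the point $\xi$ whose coordinates are the colors. The function
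\[
\prod_{j\notin I}(x_{i(j)}-x_j)^{s+1}\cdot\Bigl(\prod_{j\notin I}\partial_j^s\Bigr)R_I
\]
takes the value $(s!)^\sigma T(\xi)\ne0$ at $\xi$. Hence $p_I\ne0$ for this $I$, and we can choose $n$ with $48s^4<n\le48s^4+sq+1$ and $p_I(\sigma+n,x)\ne0$. For this $n$, the polynomials $x_J^{\sigma+n}p_J(\sigma+n,x)$ for different $J$ share no monomial, because $J$ is the set of variables with exponent above $48s^4$. So $\mathcal DQ\ne0$.

\smallskip
\emph{The game.} Put $\ell=4s$. An \textbf{$(n,p)$-position} is a graph $X'\vee K_n$ with at least $n+p$ tokens on each vertex, where $X'$ is an induced subgraph of $X$ and $\chi(X')\le p\le\ell$. If the vertices of $K_n$ have enough tokens but those of $X'$ lack a total of $c\le n$, then $c$ saves by vertices of $K_n$ produce an $(n-c,p)$-position. By Lemma \ref{lm3}(b), it suffices to win from there. We call this \textbf{refilling}. Initially, the vertices of $K_m$ have at least $m+q$ tokens and those of $X$ lack at most $5s$ each. Refilling gives an $(n,q)$-position with $n\ge m-20s^2\ge16\ell^5$.

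If $|V(X')|\le p$, then every vertex has more tokens than neighbors, and Painter wins. For the other positions, let $e(v)\ge0$ be the number of tokens on $v$ minus $n+p$, and define
\[
\Phi=(\ell^2+1)(|V(X')|-p)+\sum_{v\in V(X')}\max\{\ell-e(v),0\}.
\]
Then $1\le\Phi\le2\ell^3$, and $\Phi$ decreases whenever $|V(X')|-p$ does. It suffices to prove, by induction on $\Phi$, that Painter wins if $n\ge8\ell^2\Phi$. A vertex of $X'$ with $e(v)\ge\ell$ has more tokens than neighbors and can be dropped, by Lemma \ref{lm3}(a). So assume there is none.

Suppose Lister presents lists of sizes $g(v)$. Go through $K_n$ in nondecreasing order of $g$, and mark a vertex if its list size exceeds the number of vertices marked so far. Let $r$ vertices be marked. They can be colored greedily in this order, and every unmarked vertex of $K_n$ has $g(v)\le r$.

First assume $r<7\ell^2$. There are four cases.
\begin{enumerate}
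\item Some $v\in V(X')$ has $g(v)>r$. Color the marked vertices, then $v$, and then all other vertices of $X'$ with $g\ge r+\ell$. The remaining vertices of $X'$ lack fewer than $\ell$ tokens each, so refill. Now $|V(X')|$ is smaller and $p$ is unchanged.
\item We have $g\le r$ on $X'$, with strict inequality somewhere. Color the marked vertices. In the resulting $(n-r,p)$-position, no $e(v)$ on $X'$ has decreased and one has increased.
\item We have $g=r$ on $X'$, and $g<r$ on the unmarked vertices of $K_n$. Color the marked vertices. The rest of $K_n$ keeps at least $(n-r)+(p+1)$ tokens per vertex. Replace $p$ by $p+1$ and refill, using at most $\ell$ saves.
\item We have $g=r$ on $X'$ and on some unmarked vertex of $K_n$. That vertex comes after all marked ones, so $g\le r$ everywhere, and $r\ge1$. Color the first $r-1$ marked vertices, and then a class of size at least $2$ of a proper $p$-coloring of $X'$. This leaves an $(n-r+1,p-1)$-position.
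\end{enumerate}
In each case $\Phi$ decreases and $n$ decreases by at most $8\ell^2$, so Painter wins.

Now assume $r\ge7\ell^2$. Let $A$ consist of the last $M=3\ell^2$ vertices of $K_n$, and put
\[
\gamma=\min\{r+p,\ \min_{v\in A}g(v)\},\qquad c=\gamma-p-M.
\]
Since $g>r-M$ on $A$, we have $0\le c\le r-M$. Color the first $c$ marked vertices, none of which is in $A$. Each vertex of $A$ keeps at least $M+p$ usable colors, and each vertex of $X'$ with $g(v)>\gamma-\ell$ keeps more than $M-\ell$. As $M=\frac32\cdot\ell\cdot2\ell$, Proposition \ref{prop2} colors all these vertices.

There remain $n'=n+p-\gamma$ vertices of $K_n$, and they all have $g\le\gamma$. This is clear if $\gamma=\min_Ag$. Otherwise all of $A$ is marked and $c=r-M$, so the remaining vertices are exactly the unmarked ones. Thus they keep at least $n'$ tokens each, while the remaining vertices of $X'$ keep at least $n'+\ell$. We can now apply $\del$ to the former and then to the latter, so Painter wins.
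\end{proof}

\section{graphs with high chromatic number}\label{sec5}
Theorem \ref{thm3} is clear for $k\ge d+1$. So let $k=d+1-s$ with $1\le s\le d^{0.001}$, and let $m=20000s^5$. Throughout this section, $G$ is a graph with the fewest vertices that satisfies the hypotheses of Theorem \ref{thm3} and is not good with the constant function $d-s$.

By minimality and Lemma \ref{lm3}(a), all degrees of $G$ are at least $d-s+1$, and no nonempty induced subgraph $H$ is good with the function $\deg_H-s$. Lemma \ref{lm4} therefore gives the following property.
\begin{equation}\label{eq:pairs}
\parbox{0.8\linewidth}{There are no $s$ disjoint pairs of nonadjacent vertices such that the $2s$ vertices have an $m$-clique in their common neighborhood.}
\end{equation}
We use it to obtain a decomposition into dense and sparse parts, in the spirit of \cite{mr14,reed98}.

\begin{lemma}\label{lm5}
There are disjoint sets $C\subseteq V(G)$, called \textbf{clusters}, each containing disjoint subsets $X_C$ and $Y_C$, with the following properties.
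\begin{enumerate}
\item[(i)] $|Y_C|\ge d-d^{0.91}$, and each vertex of $Y_C$ is adjacent to all other vertices of $C$.
\item[(ii)] Each vertex outside $C$ has more than $d^{0.9}$ non-neighbors in $Y_C$.
\item[(iii)] $|X_C|\le4s$, the set $C\setminus X_C$ is a clique, and $|C|-\chi(G[C])=|X_C|-\chi(G[X_C])$.
\item[(iv)] Each vertex $v$ in no cluster has at least $t$ neighbors $u$ with $|N(v)\setminus N(u)|\ge t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeatedly choose a largest clique disjoint from those already chosen, as long as it has at least $d-2t$ vertices. For each chosen clique $Q$, take a maximal set $W\subseteq V(G)\setminus Q$ such that $|W|\le2s$ and the set $Y_C$ of common neighbors of $W$ in $Q$ satisfies $|Q\setminus Y_C|\le|W|d^{0.9}$. Let $C=Q\cup W$. Then (i) holds. Every vertex of $C$ has more than $d/2$ neighbors in $Q$, so the clusters are disjoint. It follows that $Q$ is a largest clique of $G[C]$.

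By (i) and \eqref{eq:pairs}, a maximal family of disjoint nonadjacent pairs in $C$ has at most $s-1$ members. Removing them leaves a clique, so $|W|\le2s-2$. Now (ii) follows from the maximality of $W$.

Take an optimal coloring of $G[C]$, and let $X_C$ be the union of the color classes that meet $W$. Each class has at most one vertex in $Q$. So $|X_C|\le2|W|$, the other classes are singletons, and (iii) follows. By (i), the set $X_C$ avoids $Y_C$.

Finally, suppose that $v$ has fewer than $t$ neighbors as in (iv). The set $T$ of its other neighbors has more than $d-s-t$ vertices, and $|T\setminus N(u)|<t$ for all $u\in T$. Any $2s$ vertices of $T$ have at least $d/2$ common neighbors in $T$, and these contain a clique of size at least $d/(2t)\ge m$. So by \eqref{eq:pairs}, removing at most $2s$ vertices from $T$ leaves a clique. Hence $v$ lies in a clique $Q'$ of size at least $d-2t$. This clique meets a chosen clique $Q$, so $|Q\cup Q'|\le d+1$ and $|Q\setminus Q'|\le2t+1$. By (ii), $v$ lies in the cluster of $Q$.
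\end{proof}

Call a cluster $C$ \textbf{tight} if $|C|\ge d-2d^{0.01}$. By (iii),
\begin{equation}\label{eq:outer}
|N(v)\setminus C|\le3d^{0.01}\qquad\mbox{if $C$ is tight and }v\in C\setminus X_C.
\end{equation}
If $C$ is not tight, then each $v\in C$ has at least $2d^{0.01}-s$ neighbors outside $C$. By (i) and (ii), the set $Y_C$ separates each of them from $v$. Together with (iv), this lets us fix, for every $v$ outside the tight clusters, a set $\Sigma(v)$ of $\lceil d^{0.01}\rceil$ neighbors, each separated from $v$ by $N(v)$ or by some $Y_C$.

For a vertex $w$ outside the tight clusters and a tight cluster $C$, let $n_C(w)=|N(w)\cap Y_C|$. There are three types of such vertices.
\begin{itemize}
\item $w$ is \textbf{shared} if the numbers $n_C(w)$, with a largest one omitted, add up to at least $d^{0.55}$.
\item $w$ is \textbf{private} to $C$ if it is not shared and $n_C(w)\ge d^{0.6}$. This $C$ is unique.
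\item Otherwise, $w$ is \textbf{ordinary}.
\end{itemize}
Call a vertex \textbf{light} if it is ordinary or lies in $C\setminus X_C$ for a tight cluster $C$. A light vertex has at most $2d^{0.6}$ neighbors in total in the sets $Y_C$ of the tight clusters that do not contain it.

Let $R_C$ be the set of vertices private to $C$. By \eqref{eq:outer}, $|R_C|\le4d^{0.41}$. So $X_C\cup R_C$ sends at most $4sd^{0.91}+4d^{0.96}\le d^{0.97}$ edges to the sets $Y_{C'}$ of the other tight clusters. By averaging, every nonempty family of tight clusters has a member $C'$ such that $Y_{C'}$ receives at most $d^{0.97}$ such edges from the other members. Placing that member last and repeating, we list the tight clusters as $C_1,\dots,C_n$. Write $X_i,Y_i,R_i$ for the corresponding sets.

A vertex $y\in Y_i$ is a \textbf{candidate} if it has no neighbor in $X_j\cup R_j$ for any $j<i$. By the choice of the order, each $Y_i$ has at least $d/2$ candidates. For a candidate $y\in Y_i$, let $D(y)$ consist of $s$ light neighbors of $y$ outside $C_i$, or of all of them if there are fewer. Two candidates \textbf{conflict} if they are adjacent and lie in different clusters, or if they have a common light neighbor that lies in neither of their clusters.

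\begin{lemma}\label{lm6}
There is a set $Z$ of pairwise non-conflicting candidates with $|Z\cap Y_i|=(s+1)m$ for all $i$, such that $Z^+=Z\cup\bigcup_{y\in Z}D(y)$ satisfies
\begin{equation}\label{eq:spread}
|Z^+\cap N(v)|\le d^{0.62},\quad
\Bigl|Z^+\cap N(v)\cap\bigcup_iC_i\Bigr|\le d^{0.03},\quad
|Z^+\cap\Sigma(v)|\le d^{0.002}
\end{equation}
for all $v$, the last whenever $\Sigma(v)$ is defined.
\end{lemma}
\begin{proof}
Form $Z_0$ by taking each candidate with probability $d^{-0.99}$, and define $Z_0^+$ in the same way as $Z^+$. Say that a candidate $y$ touches a set $B$ if $\{y\}\cup D(y)$ meets $B$. Then $|Z_0^+\cap B|$ is at most $s+1$ times the number of vertices of $Z_0$ that touch $B$.

A vertex lies in at most $2d^{0.6}$ sets $D(y)$, and in at most $3d^{0.01}$ of them if it belongs to a tight cluster. So the sets $N(v)$, $N(v)\cap\bigcup_iC_i$ and $\Sigma(v)$ are touched by at most $3d^{1.6}$, $4d^{1.01}$ and $3d^{0.61}$ candidates, respectively. Also, by \eqref{eq:outer}, each candidate conflicts with at most $7d^{0.61}$ others.

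By Lemma \ref{lm1}, we can choose $Z_0$ so that $Z_0^+$ satisfies \eqref{eq:spread}, each candidate conflicts with at most $2\log^2d$ vertices of $Z_0$, and $|Z_0\cap Y_i|\ge d^{0.01}/3$ for all $i$. Since $(s+1)m=O(d^{0.006})$, we can split each $Z_0\cap Y_i$ into $(s+1)m$ parts of size at least $d^{0.003}$. By a theorem of Haxell \cite{haxell}, if the vertices of a graph of maximum degree $\Delta\ge1$ are partitioned into parts of size at least $2\Delta$, then some independent set has exactly one vertex in each part. Applying this to the conflict graph on $Z_0$ gives $Z$.
\end{proof}

Choose a set $M_i$ of $m$ vertices in $Z\cap Y_i$. Call the other vertices of $Z\cap Y_i$ \textbf{helpers}, and give each $y\in M_i$ its own $s$ helpers. We are ready to take $G$ apart.

\begin{proof}[Proof of Theorem \ref{thm3}]
Start from the constant function $d-s$. We remove all vertices by legal operations, except that each graph $H_i=G[X_i\cup M_i]$ is removed in one step, at a time when it is good. Lemma \ref{lm3}, applied backwards, then shows that $G$ is good with the function $d-s$, a contradiction. We use $\del$ whenever no save is specified.

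\smallskip
\emph{Stage 1.} Remove the sets $D(y)$ for all $y\in\bigcup_iM_i$. They avoid $Z$, since $Z$ has no conflicts. Then remove all helpers, letting $|D(y)|$ of the helpers of $y$ save $y$.

As $Z$ has no conflicts, a helper in $Y_i$ loses no neighbor outside $C_i$ during this stage, and a vertex $y\in M_i$ loses exactly $D(y)$ outside $C_i$. Both are adjacent to all removed vertices of $C_i$. By \eqref{eq:value}, a helper has a larger value than $y$ until $y$ has been saved $|D(y)|$ times. The set $A$ of vertices removed in this stage lies in $Z^+$, so by \eqref{eq:spread} no value becomes negative.

\smallskip
\emph{Stage 2.} We remove the set $O$ of ordinary vertices not in $A$. Choose $S\subseteq O$ by taking each vertex with probability $d^{-0.995}$. By Lemma \ref{lm1}, we can arrange that every vertex has at most $2d^{0.005}$ neighbors in $S$, and that every vertex with at least $d/2$ neighbors in $O$ has at least $s$ in $S$.

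We remove $O\setminus S$ first and $S$ afterwards. By \eqref{eq:spread}, a vertex with fewer than $s$ neighbors outside $O\cup A$ has at least $d/2$ neighbors in $O$. So every vertex of $O$ has $s$ later neighbors, except possibly those in
\[
S'=\{v\in S:\ |N(v)\setminus(O\cup A)|<s\}.
\]

Apply Lemma \ref{lm2} to $G$ with $\mu=3d^{0.005}$, where $\mathcal F$ consists of the sets $N(v)$ for $v\in S$ and the sets $Y_C$ of all clusters. By \eqref{eq:spread}, for each $v\in S'$ at least
\[
d^{0.01}/3-d^{0.002}-s-2d^{0.005}\ge d^{0.01}/4
\]
neighbors $u\in O\setminus S$ satisfy $b_u(v)-b_u(u)\ge d^{0.77}$. Each $u$ has at most $2d^{0.005}$ neighbors in $S'$. So by Hall's theorem we can assign $s$ such neighbors to each $v\in S'$, using no vertex twice.

Remove $O\setminus S$ in the order given by Lemma \ref{lm2}, letting each vertex $u$ assigned to $v$ save $v$. At that moment, $u$ has lost at most $b_u(u)+d^{0.62}$ neighbors and $v$ has lost at least $b_u(v)-2d^{0.005}-s$. Hence
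\[
f(u)-f(v)\ge d^{0.77}-d^{0.62}-2d^{0.005}-2s>0.
\]
Thus each vertex of $S'$ is saved $s$ times. Now remove $S$.

\smallskip
\emph{Stage 3.} The shared vertices, the private vertices and the sets $C_i\setminus A$ remain. For $w\in R_i$, let $\Pi(w)=N(w)\cap Y_i$. For a shared vertex $w$, let $j$ be the least index such that $w$ has at least $d^{0.55}/2$ neighbors in $Y_1\cup\dots\cup Y_j$, and let $\Pi(w)=N(w)\cap\bigcup_{i>j}Y_i$. In both cases $|\Pi(w)|\ge d^{0.55}/2$.

Choose $U\subseteq\bigl(\bigcup_iY_i\bigr)\setminus Z^+$ by taking each vertex with probability $d^{-0.5}$. By Lemma \ref{lm1} and \eqref{eq:spread}, we can arrange that $|U\cap Y_i|\le2\sqrt d$ and $|U\cap\Pi(w)|\ge d^{0.05}/3$ for all $i$ and $w$. By \eqref{eq:outer}, each vertex lies in at most $3d^{0.01}$ sets $\Pi(w)$. So by Hall's theorem we can assign $s$ vertices of $U\cap\Pi(w)$ to each shared or private vertex $w$, using no vertex twice.

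For $i=1,\dots,n$, turn $i$ consists of four steps.
\begin{enumerate}
\item Remove $U\cap Y_i$. A vertex assigned to $w$ saves $w$ if at least $d^{0.55}/2$ neighbors of $w$ were removed before this turn.
\item Remove what is left of $C_i\setminus(X_i\cup M_i)$.
\item Remove $H_i$.
\item Remove $R_i$.
\end{enumerate}
After turn $n$, remove the shared vertices.

A vertex removed in step (1) has lost at most $3d^{0.01}+d^{0.03}+2\sqrt d$ neighbors, by \eqref{eq:outer} and \eqref{eq:spread}. This is less than $d^{0.55}/2-s$, so it has a larger value than any vertex it saves. The vertices removed in steps (1) and (2) have $m\ge s$ later neighbors in $M_i$. Each shared vertex $w$ is saved $s$ times, by the definition of $\Pi(w)$.

Suppose that $w\in R_i$ is not saved $s$ times. Then fewer than $d^{0.55}/2$ of its neighbors were removed before turn $i$. Since $|C_i|\le d+1$, Lemma \ref{lm5}(ii) shows that $w$ has at least $d^{0.9}-s$ neighbors outside $C_i$. At least $d^{0.9}-s-d^{0.55}/2-|R_i|\ge s$ of them are removed after turn $i$. So the value of $w$ stays nonnegative.

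It remains to check that $H_i=G[X_i]\vee K_m$ is good at step (3). Let $\sigma=|X_i|-\chi(G[X_i])$. By \eqref{eq:value}, every vertex $v$ of $H_i$ has $f(v)\ge\deg_{H_i}(v)-s$. Let $y\in M_i$. If $|D(y)|=s$, then $y$ was saved $s$ times, so $f(y)\ge\deg_{H_i}(y)$.

Otherwise, $D(y)$ contains all light neighbors of $y$ outside $C_i$. As $y$ is a candidate, each of its other neighbors outside $C_i$ is shared, or lies in $X_j$ with $j>i$, or lies in $R_j$ with $j\ge i$. None of these has been removed. The saves from Stage 1 therefore cancel all losses of $y$ outside $C_i$, and
\[
f(y)=d-s-\bigl(|C_i|-|V(H_i)|\bigr)=\deg_{H_i}(y)-(|C_i|-k).
\]
Since $C_i\subseteq N[y]$, the hypothesis gives $\chi(G[C_i])\le k$. By Lemma \ref{lm5}(iii), $|C_i|-k\le\sigma$. So $f(y)\ge\deg_{H_i}(y)-\sigma$ in both cases, and $H_i$ is good by Lemma \ref{lm4}.
\end{proof}

The corollary now reduces to coloring graphs with at most $d+1$ vertices.

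\begin{proof}[Proof of Corollary \ref{cor1}]
For (a), apply Theorem \ref{thm3} with $k=\chi(G)$ and use Proposition \ref{prop1}. For (b) and (c), it suffices by Theorem \ref{thm3} to bound the chromatic number of each $H=G[N[v]]$.

Suppose $\omega(G)\le d-1$. If $H$ has at most $d$ vertices, then $H\ne K_d$ gives $\chi(H)\le d-1$. If $H$ has $d+1$ vertices, then no single vertex covers all edges of its complement. The complement thus contains a triangle or two disjoint edges, and again $\chi(H)\le d-1$. This proves (b).

For (c), take a maximal family of disjoint nonadjacent pairs in $H$, say with $j$ members. Then $\chi(H)\le|V(H)|-j$ and $\omega(H)\ge|V(H)|-2j$, so $\chi(H)\le(d+1+\omega(G))/2$.
\end{proof}

\end{document}
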